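\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Global quasi-optimality of alternating low-rank optimization for Lyapunov and Laplace-like equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For positive definite Lyapunov, Sylvester and high-dimensional Laplace-like equations with a right-hand side of rank one, the plain alternating least squares method is shown to find a near-best low-rank approximation from every starting point for which it is well-defined. Let $\kappa$ denote the ratio of the spectral bounds. In the matrix case, the method with rank $\frac43 r+O(\log^2\kappa)$ attains the error of the best rank-$r$ approximation, up to a relative tolerance $\varepsilon$, within $O(\log^4\kappa\,\log\varepsilon^{-1})$ sweeps. For tensor trains of order $d$, the method with rank $r+O(d\log^2\kappa)$ is in the limit at least as accurate as the best approximation of rank $r$, and so is every critical point of that rank. The analysis rests on the fact that all subspaces generated by the method are rational Krylov spaces, for which a comparison principle and a global gradient inequality are derived.
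\end{abstract}

\section{Introduction}

We consider a linear equation of the form
\begin{equation}\label{eq:main}
\cL X=C,\qquad \cL=\sum_{\mu=1}^d I\otimes\dots\otimes A_\mu\otimes\dots\otimes I,
\end{equation}
for a tensor $X\in\R^{n_1\times\dots\times n_d}$, where $d\ge2$ and the $A_\mu$ are symmetric positive definite. For $d=2$ this is a Sylvester or Lyapunov equation. For larger $d$ it includes the discrete Poisson equation on a cube, the basic model problem for low-rank tensor methods. We fix numbers $0<a\le\min_\mu\lambda_{\min}(A_\mu)$ and $b\ge\sum_\mu\lambda_{\max}(A_\mu)$, and set
\[
\kappa=\frac ba\ge2,\qquad \Lambda=\log(4\kappa).
\]
In applications $\kappa$ grows like a power of the inverse mesh size.

The solution $X_*$ of \eqref{eq:main} minimizes $f(X)=\frac12\langle\cL X,X\rangle-\langle C,X\rangle$. If $C$ has low rank, then $X_*$ has very accurate low-rank approximations \cite{Grasedyck2004,BT2017,Shi2021}, and one may look for them by minimizing $f$ under a rank constraint \cite{VV2010,Holtz2012}. For matrices one puts $F(U,V)=f(UV^\top)$, with factors having $k$ columns. The alternating least squares (ALS) method then reads
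\begin{equation}\label{eq:als}
U_{\ell+1}=\argmin_U F(U,V_\ell),\qquad V_{\ell+1}=\argmin_V F(U_{\ell+1},V).
\end{equation}
For tensors one optimizes the cores of a tensor train (TT) in turn.

The behavior of ALS near a critical point is described in \cite{Rohwedder2013,ORU2018}. Oseledets, Rakhuba and Uschmajew \cite{ORU2021} extended this theory to overrelaxation, with the Lyapunov equation as one of their test problems. A local theory cannot tell whether the method reaches a given critical point, nor whether that point is a good approximation. This is a real concern, since ALS can get trapped at an error that exceeds the optimal one by an arbitrarily large factor (Remark~\ref{rem:example}).

The global results known to us do not settle the matter for \eqref{eq:main}. Recovery guarantees for ALS require $f$ to be close to a squared Frobenius distance on low-rank matrices, together with a spectral initialization \cite{Jain2013} or a solution of rank one \cite{Lee2022}. Results that exclude spurious local minima need a bounded condition number \cite{UV2020,ZBL2021}, or a rank that is overestimated by a factor of the order of the squared condition number \cite{Zhang2022}. For tensor trains, convergence to $X_*$ is known for modified methods that enlarge the ranks using the residual \cite{Dolgov2014}.

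Our goal is to show that the unmodified method finds a near-best approximation when $C$ has rank one. We measure errors in the energy norm $\|X\|_\cL^2=\langle\cL X,X\rangle$ and write
\[
e(X)=\|X-X_*\|_\cL^2=2\bigl(f(X)-f(X_*)\bigr),\qquad e_r^*=\min_{\rank(X)\le r}e(X).
\]
For tensors, the constraint means that all TT ranks are at most $r$.

The matrix case is treated in section~\ref{sec:matrix}. We prove that for $k\ge\frac43r+\frac14\Lambda^2$ the iterates satisfy
\[
e(U_\ell V_\ell^\top)\le\max\{e_r^*,\ \varepsilon^2\|X_*\|_\cL^2\}
\]
after $O(\Lambda^4\log\varepsilon^{-1})$ sweeps, whatever the starting point. Both the rank and the number of sweeps thus depend only polylogarithmically on the mesh size. Without any additional rank, the limiting error is at most $(4\kappa)^3e_k^*$. This result is stated in Theorem~\ref{thm:matrix}. For right-hand sides of higher rank, Theorem~\ref{thm:second} gives a similar accuracy bound for all second-order critical points.

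The matrix result has a counterpart in model reduction. ALS for Lyapunov equations is closely related to the iterative rational Krylov algorithm (IRKA) \cite{Gugercin2008}; see \cite{Benner2014,Breiten2019}. For symmetric systems, IRKA is known to converge locally \cite{Flagg2012}, and error asymptotics as $k\to\infty$ for the underlying rational approximation problem are given in \cite{BSW2001}. We obtain a global and nonasymptotic guarantee (Remark~\ref{rem:irka}).

In section~\ref{sec:tensor} we turn to tensor trains. For $k\ge r+1+\frac d6\Lambda^2$, the error of ALS approaches the interval $[0,\frac12e_r^*]$ at a linear rate from every starting point, and every critical point of TT rank $k$ has its error in this interval (Theorem~\ref{thm:tt}). To our knowledge, this is the first global accuracy guarantee for fixed-rank ALS applied to a high-dimensional differential equation. In contrast to the matrix case, our bound on the number of sweeps is exponential in $d$.

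All results assume exact arithmetic, and the constants are not optimized. They also cover operators with tensor product mass matrices, which reduce to \eqref{eq:main} by a change of basis in every mode.

\section{Alternating optimization for low-rank matrices}\label{sec:matrix}

In this section $d=2$, and we write $\cL X=AX+XB$ for $X\in\R^{m\times n}$. The spectra of $A$ and $B$ lie in $[a,b]$, and that of $\cL$ lies in $[2a,b]$. Until section~\ref{sec:higher} we assume $C=gh^\top$. We first describe the subspaces generated by ALS and then prove global convergence.

The minimizer of $f$ on a linear subspace is called the \emph{Galerkin solution}. It is the orthogonal projection of $X_*$ in the energy inner product. We will use two classical consequences of the work of Zolotarev, for which we refer to \cite[Secs.~2 and~3]{BT2017}. Let $\zeta=\exp(-\pi^2/\Lambda)$. For every $j\ge0$ there are $t_1,\dots,t_j\in[a,b]$ with
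\begin{equation}\label{eq:zolo}
\max_{x\in[a,b]}\ \prod_{i=1}^j\Bigl(\frac{x-t_i}{x+t_i}\Bigr)^2\le4\zeta^j.
\end{equation}
Further, if $A',B'$ are symmetric with spectra in $[a,b]$ and $\rank(A'Y+YB')\le\varrho$, then the singular values of $Y$ satisfy
\begin{equation}\label{eq:decay}
\sigma_{i+j\varrho}(Y)\le4\zeta^j\sigma_i(Y),\qquad i\ge1,\ j\ge0.
\end{equation}

\subsection{Rational Krylov spaces}

For $\alpha,s\in\R^k$ let
\[
w_s(z)=\prod_{j=1}^k(z+s_j),\qquad \varphi_{\alpha,s}(z)=\prod_{j=1}^k\frac{z-\alpha_j}{z+s_j}.
\]
We call $\cU\subseteq\R^m$ a \emph{rational Krylov space} for $(A,g)$ with shifts $s\in\R^k$ if all matrices $A+s_j$ are positive definite and the vectors $(A+s_j)^{-1}g$ form a basis of $\cU$. The shifts are then distinct, but they need not be positive.

For any subspace $\cU$ we choose an orthonormal basis $U$ such that $\hat A=U^\top AU=\diag(\alpha)$. The $\alpha_i\in[a,b]$ are the Ritz values. We set $\hat g=U^\top g$ and $u=g-U\hat g$. For a subspace $\cV\subseteq\R^n$, the quantities $V$, $\hat B=\diag(\beta)$, $\hat h$ and $v$ are defined in the same way from $(B,h)$.

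The following facts are essentially known. For (i) and (ii) compare \cite{Beckermann2011,DKS2011}, while (iii) is a form of the extremal property of orthogonal polynomials.

\begin{lemma}\label{lem:krylov}
Let $\cU$ be a rational Krylov space for $(A,g)$ with shifts $s$.
\begin{enumerate}
\item[(i)] There is $p\in\R^k$ such that $AU-U\hat A=up^\top$, $\|u\|\|p\|\le b/2$, and
\begin{equation}\label{eq:transfer}
1-p^\top(\hat A-z)^{-1}\hat g=1/\varphi_{\alpha,s}(z).
\end{equation}
The Ritz values are distinct, and all entries of $\hat g$ are nonzero.
\item[(ii)] It holds that $u=\varphi_{\alpha,s}(A)g$. The Galerkin solution $X$ on $\cU\otimes\R^n$ has the residual
\[
gh^\top-\cL X=u\,\bigl(\varphi_{s,\alpha}(B)h\bigr)^\top .
\]
\item[(iii)] For all $\alpha'\in[a,b]^k$ and $y>0$,
\[
\frac{\|u\|}{w_\alpha(y)}\le\sqrt\kappa\,\frac{\|\varphi_{\alpha',s}(A)g\|}{w_{\alpha'}(y)}.
\]
\end{enumerate}
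\end{lemma}

\begin{proof}
Write the matrix with columns $(A+s_j)^{-1}g$ as $UG$ with $G$ invertible. Then $AU=gp^\top-UG\diag(s)G^{-1}$, where $p^\top=(1,\dots,1)G^{-1}$. Hence $AU-U\hat A=up^\top$, and $\hat A-\hat gp^\top$ has the eigenvalues $-s_j$. The bound on $\|u\|\|p\|$ follows from $up^\top=(I-UU^\top)(A-\frac b2)U$. The left side of \eqref{eq:transfer} equals $\det(\hat A-\hat gp^\top-z)/\det(\hat A-z)$, which proves the identity. Since $\alpha_i+s_j>0$, its right side has $k$ poles, counted with multiplicity. Its left side is $1+\sum_ip_i\hat g_i/(z-\alpha_i)$. So the $\alpha_i$ are distinct and $\hat g_i\neq0$.

By partial fractions, $\varphi_{\alpha,s}(A)g\in g+\cU$. Since $U^\top(A+s_j)^{-1}g=(\hat A+s_j)^{-1}\hat g$, we also have $U^\top\varphi_{\alpha,s}(A)g=\varphi_{\alpha,s}(\hat A)\hat g=0$. Therefore $\varphi_{\alpha,s}(A)g=u$. For $y>0$, part (i) gives
\[
g-(A+y)U(\hat A+y)^{-1}\hat g=\bigl(1-p^\top(\hat A+y)^{-1}\hat g\bigr)u=\varphi_{s,\alpha}(y)\,u.
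\]
Applying this to every column in an eigenbasis of $B$ proves (ii).

For (iii), let $u_1=u/w_\alpha(y)$ and $u_2=\varphi_{\alpha',s}(A)g/w_{\alpha'}(y)$. The polynomial
\[
\frac{\prod_j(z-\alpha_j)}{w_\alpha(y)}-\frac{\prod_j(z-\alpha'_j)}{w_{\alpha'}(y)}
\]
vanishes at $z=-y$. Hence $(A+y)^{-1}(u_1-u_2)=\chi(A)w_s(A)^{-1}g$ with a polynomial $\chi$ of degree less than $k$. This vector lies in $\cU$ and is therefore orthogonal to $u_1$. It follows that $\langle u_1,(A+y)^{-1}u_1\rangle\le\langle u_2,(A+y)^{-1}u_2\rangle$. As $A+y$ has condition number at most $\kappa$, the claim follows.
\end{proof}

Let $\cU_\ell$ and $\cV_\ell$ be the ranges of the factors in \eqref{eq:als}, with Ritz values $\alpha^\ell$ and $\beta^\ell$. The first half-step computes the Galerkin solution on $\R^m\otimes\cV_\ell$, which is
\begin{equation}\label{eq:halfstep}
\sum_{j=1}^k\hat h_j\,(A+\beta^\ell_j)^{-1}g\,V(:,j)^\top,
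\end{equation}
with $V$ the Ritz basis of $\cV_\ell$. As in \cite{ORU2021}, we call the method \emph{well-defined} if all its iterates have rank $k$. In this case $\cU_{\ell+1}$ is a rational Krylov space for $(A,g)$ with shifts $\beta^\ell$. Likewise, $\cV_{\ell+1}$ is a rational Krylov space for $(B,h)$ with shifts $\alpha^{\ell+1}$. The iterate $X_{\ell+1}=U_{\ell+1}V_{\ell+1}^\top$ is the Galerkin solution on $\cU_{\ell+1}\otimes\R^n$.

\begin{remark}\label{rem:welldefined}
Well-definedness is a mild condition. Suppose that the Krylov spaces generated by $(A,g)$ and $(B,h)$ have dimension at least $k$, which is necessary for $\rank(X_*)\ge k$. Then \eqref{eq:halfstep} has rank $k$ if and only if the $\beta_j^\ell$ are distinct and all $\hat h_j\ne0$. By Lemma~\ref{lem:krylov}(i), this property is passed on to all later subspaces. For $\cV_0$ it means that $\det(\hat h,\hat B\hat h,\dots,\hat B^{k-1}\hat h)\ne0$. This is an algebraic condition that is satisfied by rational Krylov spaces, and hence by almost every $\cV_0$.
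\end{remark}

\subsection{Global convergence}

We write $e_\ell=e(X_\ell)$. This sequence is nonincreasing, and $e_1\le\|X_*\|_\cL^2$. Our main result for matrices says that it can stagnate only at a nearly optimal level.

\begin{theorem}\label{thm:matrix}
Let $C=gh^\top$, and let $V_0$ be any starting point for which \eqref{eq:als} is well-defined. Then for all integers $0\le r\le k$ and $\ell,N\ge1$,
\begin{equation}\label{eq:window}
e_{\ell+N}\le\max\Bigl\{\Bigl(1-\frac1{16N}\Bigr)e_\ell,\ \ (4\kappa)^3\,\kappa^{4k/N}\,\zeta^{2(k-r)}\,e_r^*\Bigr\}.
\end{equation}
In particular, the following holds.
\begin{enumerate}
\item[(i)] $\lim_{\ell\to\infty}e_\ell\le(4\kappa)^3e_k^*$.
\item[(ii)] Let $k\ge\frac43r+\frac14\Lambda^2$, $N=\lceil\Lambda^2\rceil$ and $0<\varepsilon<1$. Then
\[
e_\ell\le\max\{e_r^*,\ \varepsilon^2\|X_*\|_\cL^2\}\qquad\text{for all }\ell\ge1+N\lceil32N\log\varepsilon^{-1}\rceil .
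\]
\end{enumerate}
\end{theorem}

Let $u_\ell$ and $v_\ell$ be the components of $g$ and $h$ orthogonal to $\cU_\ell$ and $\cV_\ell$. The proof compares two bounds for the product
\[
\Pi=\prod_{i=\ell}^{\ell+N-1}\|u_{i+1}\|\,\|v_i\|.
\]
The upper bound always holds. It comes from a comparison with the best approximation, in the spirit of the Collatz--Wielandt bounds for the power method. The lower bound holds when the error stagnates.

\begin{proof}
We will repeatedly use that $\kappa^{-k}\le w_\alpha(y)/w_{\alpha'}(y)\le\kappa^k$ for $\alpha,\alpha'\in[a,b]^k$ and $y>0$.

\emph{Step 1: comparison shifts.} Let $Z$ be a best approximation of rank at most $r$, and let $r'$ be its rank. Its column and row spaces have Ritz values $\alpha'$ and $\beta'$. By optimality, $Z$ is left unchanged by both half-steps of ALS with rank $r'$. So its column space is a rational Krylov space with shifts $\beta'$. By Lemma~\ref{lem:krylov}(ii), its residual is
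\[
\bigl(\varphi_{\alpha',\beta'}(A)g\bigr)\bigl(\varphi_{\beta',\alpha'}(B)h\bigr)^\top,
\]
where the products are empty if $r'=0$. The squared Frobenius norm of this residual is at most $b\,e_r^*$. We append the $k-r'$ numbers from \eqref{eq:zolo} to both $\alpha'$ and $\beta'$. This gives $\alpha^*,\beta^*\in[a,b]^k$ such that the vectors $u_*=\varphi_{\alpha^*,\beta^*}(A)g$ and $v_*=\varphi_{\beta^*,\alpha^*}(B)h$ satisfy
\begin{equation}\label{eq:test}
\|u_*\|^2\|v_*\|^2\le16\,\zeta^{2(k-r)}\,b\,e_r^*.
\end{equation}

\emph{Step 2: upper bound.} For $i\ge1$ define
\[
M_i=\max_{y\in[a,b]}\frac{w_{\alpha^*}(y)}{w_{\alpha^i}(y)},\qquad M_i'=\max_{y\in[a,b]}\frac{w_{\beta^*}(y)}{w_{\beta^i}(y)}.
\]
We apply Lemma~\ref{lem:krylov}(iii) to $\cU_{i+1}$ with the test vector $\alpha^*$. Since $\|\varphi_{\alpha^*,\beta^i}(A)g\|\le M_i'\|u_*\|$, this gives the first of the inequalities
\[
\|u_{i+1}\|M_{i+1}\le\sqrt\kappa\,\|u_*\|M_i',\qquad \|v_i\|M_i'\le\sqrt\kappa\,\|v_*\|M_i .
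\]
The second follows in the same way for $\cV_i$. Multiplying both for $i=\ell,\dots,\ell+N-1$ and using $M_\ell\le\kappa^kM_{\ell+N}$, we obtain
\begin{equation}\label{eq:upper}
\Pi\le\kappa^k\bigl(\kappa\|u_*\|\|v_*\|\bigr)^N.
\end{equation}

\emph{Step 3: lower bound.} Assume that $e_{\ell+N}>(1-\frac1{16N})e_\ell$, since otherwise \eqref{eq:window} holds. We may take $A$ and $B$ to be diagonal. Then $\cL$ multiplies the matrix entry at a position $\iota$ by $\lambda_\iota=x_\iota+y_\iota\ge2a$, where $x_\iota$ and $y_\iota$ are eigenvalues of $A$ and $B$. Let $E_i=X_*-X_i$, and let
\[
D=\sum_{i=\ell}^{\ell+N-1}|X_{i+1}-X_i|
\]
with entrywise absolute values. In every half-step, the squared energy norm of the update equals the decrease of $e$. Hence $\|X_{i+1}-X_i\|_\cL^2\le2(e_i-e_{i+1})$, and
\[
\|D\|_\cL^2\le2N(e_\ell-e_{\ell+N})\le e_\ell/8.
\]
Let $\Omega$ be the set of positions with $D(\iota)\le|E_\ell(\iota)|/2$. The remaining positions contribute at most $4\|D\|_\cL^2\le e_\ell/2$ to the sum $e_\ell=\sum_\iota\lambda_\iota E_\ell(\iota)^2$. Thus there are weights $\theta_\iota\ge0$ on $\Omega$, with sum one, such that $\lambda_\iota E_\ell(\iota)^2\ge\theta_\iota e_\ell/2$. On $\Omega$ we have $|E_i|\ge|E_\ell|/2$ for $\ell\le i\le\ell+N$. The residuals $R_i=\cL E_i$ therefore satisfy
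\[
R_i(\iota)^2\ge\frac{a\,e_\ell}4\,\theta_\iota\qquad\text{for }\iota\in\Omega,\quad \ell\le i\le\ell+N .
\]

By Lemma~\ref{lem:krylov}(ii), $R_{i+1}=u_{i+1}(\varphi_{\beta^i,\alpha^{i+1}}(B)h)^\top$ and $v_i=\varphi_{\beta^i,\alpha^i}(B)h$. Consequently
\[
u_{i+1}v_i^\top=R_{i+1}\,w_{\alpha^{i+1}}(B)\,w_{\alpha^i}(B)^{-1}.
\]
Taking Frobenius norms and using the concavity of the logarithm gives
\[
\log\bigl(\|u_{i+1}\|^2\|v_i\|^2\bigr)\ge\log\frac{a\,e_\ell}4+2\sum_{\iota\in\Omega}\theta_\iota\log\frac{w_{\alpha^{i+1}}(y_\iota)}{w_{\alpha^i}(y_\iota)}.
\]
The weights do not depend on $i$, so the last terms telescope when we sum over $i$. This yields
\begin{equation}\label{eq:lower}
\Pi^2\ge\kappa^{-2k}\,(a\,e_\ell/4)^N.
\end{equation}

\emph{Step 4: conclusion.} From \eqref{eq:test}--\eqref{eq:lower} we get
\[
e_{\ell+N}\le e_\ell\le\frac4a\,\kappa^{2+4k/N}\|u_*\|^2\|v_*\|^2\le(4\kappa)^3\kappa^{4k/N}\zeta^{2(k-r)}e_r^*,
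\]
which proves \eqref{eq:window}. For (i), take $r=k$ and let first $\ell$ and then $N$ tend to infinity. In (ii) we have $k-r\ge\frac14k+\frac3{16}\Lambda^2$. The factor in front of $e_r^*$ in \eqref{eq:window} is then at most
\[
\exp\bigl(\bigl[3\Lambda^2+4k-2\pi^2(k-r)\bigr]/\Lambda\bigr)\le1.
\]
Applying \eqref{eq:window} $\lceil32N\log\varepsilon^{-1}\rceil$ times, starting from $\ell=1$, proves (ii).
\end{proof}

\begin{remark}\label{rem:example}
A power of $\kappa$ cannot be avoided in (i). Let $A=B=\diag(1,\lambda)$ with $\lambda\ge6$, so that we can take $\kappa=2\lambda$. Let $g=h=(1,\sqrt\lambda/4)^\top$ and $k=1$. A shift $s\in[1,2]$ produces a Ritz value between $1$ and $1+(1+s)^2/16\le2$. So if $\beta^0\in[1,2]$, then all Ritz values stay in $[1,2]$. By Lemma~\ref{lem:krylov}(ii), the $(2,2)$ entry of every residual is then at least $\lambda/64$, whence $e_\ell\ge2^{-13}\lambda$ for all $\ell\ge1$. On the other hand, keeping only the $(2,2)$ entry of $X_*$ shows that $e_1^*\le5/8$.
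\end{remark}

\begin{remark}\label{rem:irka}
If $A=B$ and $g=h$, then $\cU_1,\cV_1,\cU_2,\dots$ are exactly the spaces generated by IRKA for the transfer function $H(z)=g^\top(z+A)^{-1}g$. Let $\hat H(z)=\hat g^\top(z+\hat A)^{-1}\hat g$ be the reduced model on $\cU_\ell$, and let $\hat X$ be the Galerkin solution on $\cU_\ell\otimes\cU_\ell$. In the $\mathcal H_2$ inner product, $(z+x)^{-1}$ and $(z+y)^{-1}$ have the product $(x+y)^{-1}$. It follows that $\|H\|_{\mathcal H_2}=\|X_*\|_\cL$ and
\[
\|H-\hat H\|_{\mathcal H_2}^2=\|X_*\|_\cL^2-2\|X_\ell\|_\cL^2+\|\hat X\|_\cL^2\le\|X_*\|_\cL^2-\|X_\ell\|_\cL^2=e_\ell .
\]
Hence Theorem~\ref{thm:matrix} bounds the $\mathcal H_2$ error of IRKA for arbitrary distinct positive initial shifts.
\end{remark}

\subsection{Right-hand sides of higher rank}\label{sec:higher}

If $\rank(C)>1$, an accuracy bound cannot hold for every starting point. For example, if the problem decouples into two diagonal blocks and $V_0$ is supported in the first one, then ALS never sees the second. A bound does hold for all critical points with positive semidefinite Hessian. These include the points to which the local convergence theorem of \cite{ORU2021} applies.

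\begin{theorem}\label{thm:second}
Let $1\le\rank(C)\le\varrho$ and $k\ge r+1+\varrho j$, where $j=\lceil\pi^{-2}\Lambda\log(5\varrho\kappa)\rceil$. Let $(U,V)$ be a critical point of $F$ with factors of full column rank and with positive semidefinite Hessian. Then $e(UV^\top)\le\frac12e_r^*$.
\end{theorem}

\begin{proof}
Let $X=UV^\top$, $e=e(X)$ and $R=C-\cL X$. Let $P$ and $Q$ be the orthogonal projections onto the complements of the column and row spaces of $X$. At a critical point $R=PRQ$. Since $P(AX+XB)Q=0$, we have $R=PCQ$, and so $\rank(R)\le\varrho$.

We now use the standard second-order test. A change of representation preserves the assumptions, so we may take the last columns of $U$ and $V$ to have norm $\sigma_k(X)^{1/2}$. Let $\delta U$ and $\delta V$ have a leading pair of singular vectors of $R$ as their last columns, and zeros elsewhere. Then
\[
0\le\|\delta U\,V^\top+U\,\delta V^\top\|_\cL^2-2\langle R,\delta U\,\delta V^\top\rangle\le2b\,\sigma_k(X)-2\|R\|_2 .
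\]
Hence $e\le\|R\|_F^2/(2a)\le\varrho\, b^2\sigma_k(X)^2/(2a)$.

In orthonormal bases of its column and row spaces, $X$ solves a projected Sylvester equation whose right-hand side has rank at most $\varrho$. So \eqref{eq:decay} gives $\sigma_k(X)\le4\zeta^j\sigma_{r+1}(X)$. If $Z$ is a best approximation of rank at most $r$, then $\sigma_{r+1}(X)^2\le\|X-Z\|_F^2\le(e+e_r^*)/a$. Altogether,
\[
e\le8\varrho\kappa^2\zeta^{2j}(e+e_r^*)\le\tfrac13(e+e_r^*),
\]
which is the assertion.
\end{proof}

\section{Low-rank tensor problems}\label{sec:tensor}

We now consider \eqref{eq:main} for arbitrary $d$ and $C=g_1\otimes\dots\otimes g_d$. The subspaces produced by ALS are again rational Krylov spaces. However, the operators and vectors that generate them change from sweep to sweep. Moreover, the error contains interactions between distant modes, which no single substep sees. We therefore need a statement about two rational Krylov spaces whose shifts are unrelated.

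\subsection{A gradient inequality}

The next lemma uses the notation of section~\ref{sec:matrix}, with $C=gh^\top$. It says that a Galerkin solution on such a pair of spaces is accurate as soon as it is nearly stationary and has a small $k$-th singular value. For general subspaces this is false: one can enlarge a bad critical point of lower rank by eigenvectors of $A$ and $B$ that are orthogonal to $g$ and $h$.

\begin{lemma}\label{lem:gradient}
Let $\cU$ and $\cV$ be rational Krylov spaces of dimension $k$ for $(A,g)$ and $(B,h)$, and let the shifts of $\cV$ be positive. Let $X^0$, $X^1$ and $X^2$ be the Galerkin solutions on $\cU\otimes\cV$, $\R^m\otimes\cV$ and $\cU\otimes\R^n$. Then
\[
\|X_*-X^0\|_\cL^2\le2\kappa^3\bigl(\|X^1-X^0\|_\cL^2+\|X^2-X^0\|_\cL^2\bigr)+\kappa^3b\,\sigma_k(X^0)^2 .
\]
\end{lemma}

\begin{proof}
Denote the shifts of $\cU$ and $\cV$ by $s$ and $t$, and the corresponding vectors from Lemma~\ref{lem:krylov}(i) by $p$ and $q$. We have $X^0=UYV^\top$, where $\hat AY+Y\hat B=\hat g\hat h^\top$. With $\xi=\hat g-Yq$ and $\eta=\hat h-Y^\top p$, the residual of $X^0$ is the orthogonal sum
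\[
R=u\,(V\eta)^\top+(U\xi)\,v^\top+uv^\top .
\]
The first two terms are the projections of $R$ onto $\R^m\otimes\cV$ and $\cU\otimes\R^n$. Since $\|\cL\|\le b$, this implies
\[
T^2\coloneqq\|u\|^2\|\eta\|^2+\|v\|^2\|\xi\|^2\le b\,\bigl(\|X^1-X^0\|_\cL^2+\|X^2-X^0\|_\cL^2\bigr).
\]
Also $\|X_*-X^0\|_\cL^2\le(T^2+\|u\|^2\|v\|^2)/(2a)$. It therefore suffices to prove that
\begin{equation}\label{eq:dichotomy}
\|u\|\|v\|\le\max\{\sqrt2\,\kappa T,\ \kappa b\,\sigma_k(Y)\}.
\end{equation}
Assume $\|u\|\|v\|>\sqrt2\,\kappa T$. Then, by Lemma~\ref{lem:krylov}(i),
\[
\gamma\coloneqq\|p\|\|\xi\|+\|q\|\|\eta\|\le\frac b2\cdot\frac{\sqrt2\,T}{\|u\|\|v\|}\le\frac a2 .
\]

Consider the rational function
\[
\Phi(z)=\bigl(1-p^\top(\hat A-z)^{-1}\hat g\bigr)\bigl(1-\hat h^\top(\hat B+z)^{-1}q\bigr)=\prod_{j=1}^k\frac{(z+s_j)(z-t_j)}{(z-\alpha_j)(z+\beta_j)},
\]
where the second equality is \eqref{eq:transfer}. Expanding the product and inserting $\hat g\hat h^\top=(\hat A-z)Y+Y(\hat B+z)$ gives
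\[
\Phi(z)=1-p^\top(\hat A-z)^{-1}\xi-\eta^\top(\hat B+z)^{-1}q .
\]
On the imaginary axis we thus have
\begin{equation}\label{eq:near one}
|\Phi(\mathrm iy)-1|\le\frac\gamma{\sqrt{a^2+y^2}}\le\frac12 .
\end{equation}
In particular, the numerator of $\Phi$ has no roots on this axis. By the argument principle, it has as many roots in the right half-plane as the denominator, namely $k$. These are the $t_j$. Hence all $s_j$ are positive, too.

We can now write $\Phi(z)=\Phi_1(z)\Phi_2(-z)$, where $\Phi_1=w_s/w_\beta$ and $\Phi_2=w_t/w_\alpha$ have neither zeros nor poles in the closed right half-plane. Their logarithms are analytic there and are $O(1/z)$ at infinity. By continuity from infinity, $\log\Phi_1(\mathrm iy)+\log\Phi_2(-\mathrm iy)$ is the principal logarithm of $\Phi(\mathrm iy)$. Cauchy's formula therefore gives
\[
\log\Phi_1(x)=\frac1{2\pi}\int_\R\frac{\log\Phi(\mathrm iy)}{x-\mathrm iy}\,dy,\qquad x>0,
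\]
as the contribution of $\Phi_2$ vanishes upon closing the contour to the left. Using \eqref{eq:near one} and $|\log\Phi|\le2|\Phi-1|$, we find for $x\ge a$ that
\begin{equation}\label{eq:factors}
|\log\Phi_1(x)|\le\frac1{2\pi}\int_\R\frac{2\gamma}{a^2+y^2}\,dy=\frac\gamma a\le\frac12 .
\end{equation}
The same bound holds for $\Phi_2$.

Finally, $Y_{ij}=\hat g_i\hat h_j/(\alpha_i+\beta_j)$ is a diagonally scaled Cauchy matrix. The classical formula for its inverse \cite{Schechter1959} reads
\[
(Y^{-1})_{ji}=\frac{c_i\,c_j'}{\hat g_i\hat h_j(\alpha_i+\beta_j)},\qquad
c_i=\frac{w_\beta(\alpha_i)}{\prod_{l\ne i}(\alpha_i-\alpha_l)},\qquad
c_j'=\frac{w_\alpha(\beta_j)}{\prod_{l\ne j}(\beta_j-\beta_l)}.
\]
Taking residues in \eqref{eq:transfer} shows that $p_i\hat g_i=c_i\Phi_1(\alpha_i)$ and $q_j\hat h_j=c_j'\Phi_2(\beta_j)$. Together with \eqref{eq:factors} this yields
\[
|(Y^{-1})_{ji}|=\frac{|p_i||q_j|}{\Phi_1(\alpha_i)\Phi_2(\beta_j)(\alpha_i+\beta_j)}\le\frac{3|p_i||q_j|}{2a}.
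\]
It follows that
\[
\frac1{\sigma_k(Y)}\le\|Y^{-1}\|_F\le\frac{3\|p\|\|q\|}{2a}\le\frac{3\kappa b}{8\|u\|\|v\|},
\]
which proves \eqref{eq:dichotomy}.
\end{proof}

\subsection{Global convergence in the tensor train format}

A tensor has TT rank $k$ if each of its $d-1$ unfoldings, which separate the first $\mu$ modes from the others, has rank $k$ \cite{Oseledets2011}. We use the usual ALS method with forward and backward half-sweeps \cite{Holtz2012}, written in terms of subspaces. It maintains nested $k$-dimensional spaces
\[
\cU_\mu\subseteq\cU_{\mu-1}\otimes\R^{n_\mu}\quad(1\le\mu<d),\qquad
\cV_\nu\subseteq\R^{n_\nu}\otimes\cV_{\nu+1}\quad(1<\nu\le d),
\]
where $\cU_0=\cV_{d+1}=\R$. For $\mu\le\nu+1$ let $X_{\mu,\nu}$ be the Galerkin solution on
\[
\cT_{\mu,\nu}=\cU_{\mu-1}\otimes\R^{n_\mu}\otimes\dots\otimes\R^{n_\nu}\otimes\cV_{\nu+1}.
\]
In particular, $\cT_{\mu+1,\mu}=\cU_\mu\otimes\cV_{\mu+1}$ and $X_{1,d}=X_*$.

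A forward half-sweep keeps the $\cV_\nu$ fixed. For $\mu=1,\dots,d$ it computes $X_{\mu,\mu}$ and, if $\mu<d$, takes the column space of its $\mu$-th unfolding as the new $\cU_\mu$. A backward half-sweep is defined by reversing the order of the modes. The first iterate of each half-sweep is the last iterate of the preceding one. We call the method well-defined if all new spaces have dimension $k$.

Let $A_\mu^L$ be the compression of the Kronecker sum of $A_1,\dots,A_\mu$ to $\cU_{\mu-1}\otimes\R^{n_\mu}$, and let $g_\mu^L$ be the projection of $g_1\otimes\dots\otimes g_\mu$ onto this space. Define $A_\nu^R$ and $g_\nu^R$ on $\R^{n_\nu}\otimes\cV_{\nu+1}$ in the same way. The computation of $X_{\mu,\mu}$ in a forward half-sweep is a half-step \eqref{eq:halfstep} for the matrices $A_\mu^L$ and $A_{\mu+1}^R$. Hence the new $\cU_\mu$ is a rational Krylov space for $(A_\mu^L,g_\mu^L)$ with positive shifts. Similarly, after a backward half-sweep every $\cV_\nu$ is a rational Krylov space for $(A_\nu^R,g_\nu^R)$ with positive shifts.

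If $g_\mu^L\ne0$, then $(A_\mu^L,g_\mu^L)$ generates a Krylov space at least as large as that of $(A_\mu,g_\mu)$, and likewise on the right. So Remark~\ref{rem:welldefined} carries over: if all pairs $(A_\mu,g_\mu)$ generate Krylov spaces of dimension at least $k$, then the method is well-defined for almost every starting point.

\begin{theorem}\label{thm:tt}
Let $C=g_1\otimes\dots\otimes g_d$ and $k\ge r+1+\frac d6\Lambda^2$.
\begin{enumerate}
\item[(i)] For every starting point for which ALS is well-defined, the error $e_\ell$ after $\ell\ge1$ half-sweeps satisfies
\[
e_\ell\le\tfrac12e_r^*+\bigl(1-(2\kappa)^{-3d}\bigr)^{\ell-1}\|X_*\|_\cL^2 .
\]
\item[(ii)] Every critical point $X$ of $f$ on the manifold of tensors of TT rank $k$ satisfies $e(X)\le\frac12e_r^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider any half-sweep other than the first. By symmetry we may assume that it is a forward one. We use the spaces $\cU_\mu$ that it produces and the spaces $\cV_\nu$ from the preceding half-sweep. Let $e=e(X_{1,1})$ and $e_+=e(X_{d,d})$ be the errors before and after it, and put
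\[
\delta_{\mu,\nu}=e-e(X_{\mu,\nu}),\qquad \Delta_i=\max_{\nu-\mu+1=i}\delta_{\mu,\nu}\quad(1\le i\le d).
\]
Every space $\cT_{\mu,\nu}$ contains an iterate of the half-sweep, so $\delta_{\mu,\nu}\ge0$. Moreover, $\Delta_1=e-e_+$ and $\Delta_d=e$. We will bound $\Delta_i$ in terms of $\Delta_{i-1}$.

Fix $\mu<\nu$. Choose an orthonormal eigenbasis for the Kronecker sum of $A_{\mu+1},\dots,A_{\nu-1}$, which is the number zero if $\nu=\mu+1$. In this basis, the Galerkin equation on $\cT_{\mu,\nu}$ decouples into matrix slices. The slice that belongs to an eigenvalue $x\ge0$ solves
\begin{equation}\label{eq:slice}
(A_\mu^L+x)\,W+WA_\nu^R=c\,g_\mu^L(g_\nu^R)^\top
\end{equation}
with some scalar $c$. The bounds $a$ and $b$ remain valid for this equation. The slices of $X_{\mu+1,\nu-1}$, $X_{\mu,\nu-1}$ and $X_{\mu+1,\nu}$ are its Galerkin solutions $X^0$, $X^1$ and $X^2$ for the pair of spaces $\cU_\mu$, $\cV_\nu$.

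If $c=0$, all these slices vanish. Otherwise $\cU_\mu$ is a rational Krylov space for $(A_\mu^L+x,\,cg_\mu^L)$. Its shifts are lowered by $x$ and may be negative, but those of $\cV_\nu$ are positive. So Lemma~\ref{lem:gradient} applies to every slice. We sum over the slices and use the Pythagorean theorem for nested Galerkin solutions. With $\delta^0=\delta_{\mu+1,\nu-1}$ this gives
\[
\delta_{\mu,\nu}-\delta^0\le2\kappa^3\bigl(\delta_{\mu,\nu-1}+\delta_{\mu+1,\nu}-2\delta^0\bigr)+\kappa^3b\sum_{\text{slices}}\sigma_k(X^0)^2 .
\]

To estimate the last sum, let $j=k-r-1$. By \eqref{eq:decay}, applied to the projection of \eqref{eq:slice} onto $\cU_\mu\otimes\cV_\nu$, we have $\sigma_k(X^0)\le4\zeta^j\sigma_{r+1}(X^0)$. Let $Z$ be a best approximation of $X_*$ with TT ranks at most $r$. All slices of $Z$ have rank at most $r$, and therefore
\[
\sum_{\text{slices}}\sigma_k(X^0)^2\le16\zeta^{2j}\|X_{\mu+1,\nu-1}-Z\|_F^2\le16\zeta^{2j}\,\frac{e+e_r^*}a .
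\]

Put $K=(2\kappa)^3$ and $S=2\kappa\zeta^{2j}(e+e_r^*)$. Since $\delta^0\ge0$, the last two estimates give $\Delta_i\le\frac K2\Delta_{i-1}+KS$. Hence
\[
\Delta_i+2S\le K(\Delta_{i-1}+2S),\qquad i=2,\dots,d.
\]
The assumption on $k$ implies $K^d\zeta^{2j}\le1$, and $\kappa\ge2$ implies $12\kappa\le K$. Thus
\[
e\le K^{d-1}(\Delta_1+2S)\le K^{d-1}(e-e_+)+\tfrac13(e+e_r^*),
\]
that is,
\begin{equation}\label{eq:pl}
e-\tfrac12e_r^*\le\tfrac32K^{d-1}(e-e_+)\le K^d(e-e_+).
\end{equation}
Consequently $e_+-\frac12e_r^*\le(1-K^{-d})(e-\frac12e_r^*)$. Together with $e_1\le\|X_*\|_\cL^2$, this proves (i).

For (ii), let $\cU_\mu$ and $\cV_\nu$ be the column and row spaces of the unfoldings of $X$. The tangent space at $X$ contains all $\cT_{\mu,\mu}$, so $X=X_{\mu,\mu}$ for every $\mu$. Hence ALS started at $X$ is well-defined and stationary, and \eqref{eq:pl} holds with $e_+=e=e(X)$.
\end{proof}

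The theorem also gives an a priori choice of the rank. Every unfolding of $X_*$ solves a Sylvester equation with a right-hand side of rank one. By \eqref{eq:decay} and the error bound for the TT-SVD \cite{Oseledets2011}, one has $e_r^*\le8(d-1)\kappa\,\zeta^{2r}\|X_*\|_\cL^2$; compare \cite{Shi2021}. Therefore a rank
\[
k=O\bigl(d\log^2\kappa+\log\kappa\,\log\varepsilon^{-1}\bigr)
\]
guarantees that ALS reaches the relative accuracy $\varepsilon$, and that no critical point of TT rank $k$ has a larger error.

\begin{remark}
The fixed points of the overrelaxed iterations in \cite{ORU2021} are critical points of full rank. By Theorem~\ref{thm:tt}(ii), they are quasi-optimal for every relaxation parameter $0<\omega<2$. Moreover, since $f$ is quadratic, a relaxed substep with such an $\omega$ never increases $f$. If one starts with $\omega=1$ and activates the relaxation later, as in the experiments of \cite{ORU2021}, then the accuracy guaranteed by Theorems~\ref{thm:matrix} and~\ref{thm:tt} at that moment is kept.
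\end{remark}

\begin{remark}
For $d\ge3$, the assumption on $C$ cannot be dropped even for local minimizers, so Theorem~\ref{thm:second} has no analogue for tensors. To see this, add a coordinate to every mode and extend each $A_\mu$ by the diagonal entry $a$. Extend $C$ by zeros, except for an entry $c$ at the position where all indices are new. A local minimizer of TT rank $k$, padded with zeros, remains a local minimizer. Indeed, new slices $W_\mu$ in its cores increase the quadratic part of $f$ by at least a constant times $\sum_\mu\|W_\mu\|^2$, whereas the new linear term is $O(\prod_\mu\|W_\mu\|)$. The error of this point is at least $c^2/(da)$, while $e_1^*$ stays bounded as $c\to\infty$. A sum of separable right-hand sides can of course be treated term by term.
\end{remark}

The rank required in Theorem~\ref{thm:tt} grows only linearly with $d$, but the guaranteed contraction factor is exponentially close to one, because the proof loses a factor $K$ for every mode. We do not know whether a number of sweeps polynomial in $d$ and $\log\kappa$ is always sufficient.

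\small
\begin{thebibliography}{99}

\bibitem{BSW2001}
L.~Baratchart, H.~Stahl, and F.~Wielonsky.
Asymptotic error estimates for $L^2$ best rational approximants to Markov functions.
{\em J. Approx. Theory}, 108:53--96, 2001.

\bibitem{Beckermann2011}
B.~Beckermann.
An error analysis for rational Galerkin projection applied to the Sylvester equation.
{\em SIAM J. Numer. Anal.}, 49(6):2430--2450, 2011.

\bibitem{BT2017}
B.~Beckermann and A.~Townsend.
On the singular values of matrices with displacement structure.
{\em SIAM J. Matrix Anal. Appl.}, 38(4):1227--1248, 2017.

\bibitem{Benner2014}
P.~Benner and T.~Breiten.
On optimality of approximate low rank solutions of large-scale matrix equations.
{\em Systems Control Lett.}, 67:55--64, 2014.

\bibitem{Breiten2019}
T.~Breiten and E.~Ringh.
Residual-based iterations for the generalized Lyapunov equation.
{\em BIT}, 59:823--852, 2019.

\bibitem{Dolgov2014}
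S.~V. Dolgov and D.~V. Savostyanov.
Alternating minimal energy methods for linear systems in higher dimensions.
{\em SIAM J. Sci. Comput.}, 36(5):A2248--A2271, 2014.

\bibitem{DKS2011}
V.~Druskin, L.~Knizhnerman, and V.~Simoncini.
Analysis of the rational Krylov subspace and ADI methods for solving the Lyapunov equation.
{\em SIAM J. Numer. Anal.}, 49(5):1875--1898, 2011.

\bibitem{Flagg2012}
G.~Flagg, C.~Beattie, and S.~Gugercin.
Convergence of the iterative rational Krylov algorithm.
{\em Systems Control Lett.}, 61(6):688--691, 2012.

\bibitem{Grasedyck2004}
L.~Grasedyck.
Existence and computation of low Kronecker-rank approximations for large linear systems of tensor product structure.
{\em Computing}, 72:247--265, 2004.

\bibitem{Gugercin2008}
S.~Gugercin, A.~C. Antoulas, and C.~Beattie.
$\mathcal H_2$ model reduction for large-scale linear dynamical systems.
{\em SIAM J. Matrix Anal. Appl.}, 30(2):609--638, 2008.

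\bibitem{Holtz2012}
S.~Holtz, T.~Rohwedder, and R.~Schneider.
The alternating linear scheme for tensor optimization in the tensor train format.
{\em SIAM J. Sci. Comput.}, 34(2):A683--A713, 2012.

\bibitem{Jain2013}
P.~Jain, P.~Netrapalli, and S.~Sanghavi.
Low-rank matrix completion using alternating minimization.
In {\em Proceedings of STOC}, pages 665--674, 2013.

\bibitem{Lee2022}
K.~Lee and D.~St\"oger.
Randomly initialized alternating least squares: fast convergence for matrix sensing.
arXiv:2204.11516, 2022.

\bibitem{Oseledets2011}
I.~V. Oseledets.
Tensor-train decomposition.
{\em SIAM J. Sci. Comput.}, 33(5):2295--2317, 2011.

\bibitem{ORU2018}
I.~V. Oseledets, M.~V. Rakhuba, and A.~Uschmajew.
Alternating least squares as moving subspace correction.
{\em SIAM J. Numer. Anal.}, 56(6):3459--3479, 2018.

\bibitem{ORU2021}
I.~V. Oseledets, M.~V. Rakhuba, and A.~Uschmajew.
Local convergence of alternating low-rank optimization methods with overrelaxation.
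arXiv:2111.14758, 2021.

\bibitem{Rohwedder2013}
T.~Rohwedder and A.~Uschmajew.
On local convergence of alternating schemes for optimization of convex problems in the tensor train format.
{\em SIAM J. Numer. Anal.}, 51(2):1134--1162, 2013.

\bibitem{Schechter1959}
S.~Schechter.
On the inversion of certain matrices.
{\em Math. Tables Aids Comput.}, 13:73--77, 1959.

\bibitem{Shi2021}
T.~Shi and A.~Townsend.
On the compressibility of tensors.
{\em SIAM J. Matrix Anal. Appl.}, 42(1):275--298, 2021.

\bibitem{UV2020}
A.~Uschmajew and B.~Vandereycken.
On critical points of quadratic low-rank matrix optimization problems.
{\em IMA J. Numer. Anal.}, 40(4):2626--2651, 2020.

\bibitem{VV2010}
B.~Vandereycken and S.~Vandewalle.
A Riemannian optimization approach for computing low-rank solutions of Lyapunov equations.
{\em SIAM J. Matrix Anal. Appl.}, 31(5):2553--2579, 2010.

\bibitem{ZBL2021}
H.~Zhang, Y.~Bi, and J.~Lavaei.
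General low-rank matrix optimization: geometric analysis and sharper bounds.
arXiv:2104.10356, 2021.

\bibitem{Zhang2022}
R.~Y. Zhang.
Improved global guarantees for the nonconvex Burer--Monteiro factorization via rank overparameterization.
arXiv:2207.01789, 2022.

\end{thebibliography}

\end{document}
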